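# Removable sets and $L^p$-uniqueness without gradient estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinz, Masamune and Suzuki showed that a symmetric diffusion operator stays $L^p$-unique after the removal of a closed set exactly when the set has zero $(2,p)$-capacity, provided the semigroup satisfies a pointwise logarithmic gradient estimate. We prove this equivalence with no gradient estimate, and without assuming locality, symmetry or a Feller property. Volume doubling and a heat kernel upper bound suffice for a conservative semigroup. We also characterize the removable sets in terms of the metric and the measure alone. The results apply, for all $1<p<\infty$, to all complete sub-Riemannian manifolds, all $\mathrm{RCD}^*(K,N)$ spaces, elliptic operators with measurable coefficients, Sierpiński carpets and stable-like processes. They decide two conjectures of Adami, Boscain, Franceschi and Prandi. An example shows that the equivalence fails for general strong Feller diffusions.

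## 1. Introduction

### 1.1. The problem

Let $(M,d)$ be a separable metric space with a locally finite Borel measure $\mu$ of full support. Fix $1<p<\infty$ and put $q=p/(p-1)$. Let $(P_t)$ be a strongly continuous contraction semigroup on $L^p=L^p(\mu)$ such that $0\le f\le1$ implies $0\le P_tf\le1$. It extends by monotone limits to all nonnegative measurable functions. Let $L$ be its generator, with domain $D$, and put
$$A=1-L,\qquad G=A^{-1}.$$
We give $D$ the norm $\|Au\|_p$. Balls are open, and "near $E$" means "a.e. on some open set containing $E$".

For a closed set $\Sigma$ let $D_\Sigma=\{u\in D: u=0\text{ near }\Sigma\}$. We call $\Sigma$ **removable** if $D_\Sigma$ is dense in $D$. Equivalently, $L|_{D_\Sigma}$ is densely defined and $L^p$-unique. For $p=2$ and symmetric $L$ this is essential self-adjointness [Eb, Ch. 1]. There are two natural capacities:
$$\operatorname{Cap}(E)=\inf\{\|f\|_p^p: f\in L^p_+,\ Gf\ge1\text{ near }E\},$$
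$$\operatorname{cap}(E)=\inf\{\|Av\|_p^p: v\in D,\ v=1\text{ near }E\}.$$
The first is the usual $(2,p)$-capacity of potential theory. The second is the one directly tied to removability. Clearly $\operatorname{Cap}\le\operatorname{cap}$. The difficulty is the converse.

### 1.2. Previous results

For the Euclidean Laplacian the two capacities are comparable, by work of Maz'ya [Ma] and Adams–Polking [AP]; see [AH, §3.3]. For the consequences for essential self-adjointness, including fractional Laplacians, see [HKM].

The best general result I know is that of Hinz, Masamune and Suzuki [HMS, Theorems 1–2, Corollaries 1–2]. They consider symmetric strong Feller diffusions with a carré du champ and a suitable algebra of test functions. They prove that $L^p$-uniqueness off $\Sigma$ is equivalent to $\operatorname{Cap}(\Sigma)=0$, assuming that for some $1\le\alpha<2$
$$|\nabla P_tf|\le c_1e^{c_2t}\,t^{-1/2}P_{\alpha t}f\qquad(t>0,\ 0\le f\in C_c(M)).\tag{LG}$$
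Their applications of this criterion are:

- Riemannian manifolds with volume doubling and a heat kernel gradient bound. For $p=2$ they also obtain Hausdorff measure criteria on all complete Riemannian manifolds.
- Carnot groups.
- $\mathrm{RCD}^*(K,N)$ spaces, with global doubling when $p\ne2$ and a cutoff condition when $\Sigma$ is not compact. The Hausdorff measure criteria there are for $p=2$ and require Ahlfors regularity or the CAT(0) condition.

Adami, Boscain, Franceschi and Prandi [ABFP] proved that a contact point of a complete three-dimensional sub-Riemannian manifold is removable for $p=2$.

Later work gives Minkowski-type sufficient conditions on Riemannian manifolds [PVV, BV] and a capacity criterion for birth–death chains [IKMW]. On Riemannian manifolds, [GPS] identifies the potential-theoretic capacity with the variational one defined by the constraint $u\ge1$. Removability needs the constraint $u=1$.

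The method of [Ma, HMS] composes $u=Gf$ with a smooth function $F$. It therefore needs $F''(u)|\nabla u|^2\in L^p$. This is unavailable for measurable coefficients, and has no meaning on fractals with singular energy measures. We replace the composition by an obstacle problem.

### 1.3. New results

Put $r_j=2^{-j}$ and fix $\beta>0$.

**Definition.** An open set $O\subset M$ is **$\beta$-admissible** if there are $C_0,\kappa>0$ and an integer $k\ge1$ with the following two properties.

**(S)** For all $x\in O$, $0<r\le r_k$ and $t>0$,
$$P_t1_{B(x,2r)}\ge1-C_0\,t\,r^{-\beta}\quad\text{a.e. on }B(x,r).$$

**(N)** With $t_j=\kappa r_j^\beta$, the nontangential maximal function
$$f^*(x)=\sup_{j\ge k}\ \operatorname*{ess\,sup}_{B(x,2r_j)}\ \frac1{t_j}\int_{t_j}^{t_{j-1}}P_tf\,dt$$
satisfies $\|f^*\|_{L^p(O)}\le C_0\|f\|_p$ for all $f\in L^p_+$.

The function $f^*$ is lower semicontinuous, and both conditions persist when $k$ is increased. For $g\in L^p_+$ define
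$$m_jg(x)=\operatorname*{ess\,inf}_{B(x,r_j)}g,\qquad I_kg(x)=\sum_{j\ge k}r_j^\beta\,m_jg(x).$$
Each $m_jg$ is finite and upper semicontinuous. We call $\mu$ *locally doubling* if, for every compact $K$, we have $\mu(B(x,2r))\le C_K\,\mu(B(x,r))$ for all $x\in K$ and all $r$ below some $r_K>0$.

**Theorem 1.** *Let $\Sigma$ be closed, and suppose every point of $\Sigma$ has a $\beta$-admissible neighbourhood. The following are equivalent.*

*(a) $\Sigma$ is removable.*

*(b) $\operatorname{Cap}(\Sigma)=0$.*

*(b′) $\operatorname{cap}(\Sigma)=0$.*

*(c) There is $g\in L^p_+$ with $I_0g(x)=\infty$ for every $x\in\Sigma$.*

*If $M$ is locally compact and $\mu$ is locally doubling, these are also equivalent to:*

*(d) Every nonzero finite Borel measure $\nu$ with compact support in $\Sigma$ has infinite Wolff energy:*
$$W(\nu):=\int\!\!\int_0^1\left(\frac{r^{\beta p}\,\nu(B(x,r))}{\mu(B(x,r))}\right)^{q-1}\frac{dr}r\,d\nu(x)=\infty .$$

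Conditions (c) and (d) involve the operator only through $\beta$.

**Theorem 2.** *Suppose $M$ is $\beta$-admissible. For every $f\in L^p_+$ there is $v\in D$ with*
$$0\le v\le1,\qquad v=1\text{ a.e. on }\{Gf\ge1\},\qquad Av\ge0,\qquad\|Av\|_p\le C\|f\|_p,$$
*where $C=C(C_0,\kappa,k,\beta)$. Hence $\operatorname{Cap}(E)\le\operatorname{cap}(E)\le C^p\operatorname{Cap}(E)$ for every $E\subset M$.*

Call $M$ a *Dirichlet space* if it is locally compact, $(P_t)$ comes from a strongly local regular Dirichlet form $(\mathcal E,\mathcal F)$, and $d$ is the intrinsic metric
$$d(x,y)=\sup\{u(x)-u(y):u\in\mathcal F_{\rm loc}\cap C(M),\ d\Gamma(u)\le d\mu\}.$$
Here $\Gamma(u)$ is the energy measure, and $|\nabla u|^2$ denotes its density when there is one.

**Theorem 3.** *The following hold for every $1<p<\infty$.*

*(i) Suppose $\mu$ is doubling, $P_t1=1$, and $P_t$ has a kernel with*
$$p_t(x,y)\le\frac{Ct}{R^\beta\mu(B(x,R))},\qquad R=t^{1/\beta}+d(x,y),\quad0<t\le1.$$
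*Then $M$ is $\beta$-admissible.*

*(ii) Suppose $M$ is a Dirichlet space, and every point has a neighbourhood in which volume doubling and the weak $L^2$-Poincaré inequality hold. Then every point has a $2$-admissible neighbourhood.*

*(iii) Suppose $M$ is a Dirichlet space with compact closed balls, a carré du champ and a strong Feller semigroup. Suppose (LG) holds for $t\le1$ with some $\alpha\ge1$. Then $M$ is $2$-admissible.*

By (iii), on such spaces our hypothesis is implied by that of [HMS].

The bound in (i) follows from Gaussian, sub-Gaussian or stable-like upper bounds. It holds for:

- uniformly elliptic operators $\operatorname{div}(a\nabla)$ on $\mathbb R^n$ with bounded measurable coefficients, with $\beta=2$ [Ar];
- Brownian motion on generalized Sierpiński carpets, with $\beta$ the walk dimension [BB];
- stable-like processes of index $\beta$ on Ahlfors regular sets [CK].

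In particular, the removable sets for $\operatorname{div}(a\nabla)$ do not depend on $a$. They are the closed null sets of the Bessel capacity $C_{2,p}$.

Let $\mathcal H^{(\gamma)}$ be the Hausdorff measure of codimension $\gamma$, built from covers by balls with gauge $r^{-\gamma}\mu(B(x,r))$.

**Corollary 4.** *Assume all the hypotheses of Theorem 1, including those for (d). If $\Sigma=\{x\}$, then $\Sigma$ is removable if and only if*
$$\int_0^1\left(\frac{r^{\beta p}}{\mu(B(x,r))}\right)^{q-1}\frac{dr}r=\infty .$$
*If $\Sigma$ is a countable union of Borel sets of finite $\mathcal H^{(\beta p)}$-measure, then it is removable. If $\Sigma$ is removable, then $\mathcal H^{(\gamma)}(\Sigma)=0$ for all $\gamma<\beta p$.*

**Corollary 5.** *Let $X_1,\dots,X_m$ be smooth vector fields satisfying Hörmander's condition on a connected manifold $M$, with complete Carnot–Carathéodory metric. Let $\mu$ have a smooth positive density, and let $\Delta=-\sum X_i^*X_i$. For every closed $\Sigma$ and $1<p<\infty$, the operator $\Delta|_{C_c^\infty(M\setminus\Sigma)}$ is $L^p$-unique if and only if the equivalent conditions (a)–(d) hold with $\beta=2$. In particular,*
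$$\Delta|_{C_c^\infty(M\setminus\{x\})}\text{ is }L^p\text{-unique}\iff Q(x)\ge2p .$$
*Here $Q(x)=\sum_{i\ge1}i\,(n_i-n_{i-1})$, where $n_0=0$ and $n_i$ is the dimension of the span at $x$ of the brackets of length at most $i$.*

This decides both conjectures stated in [ABFP, §1.3].

- The first says that the pointed sub-Laplacian is also essentially self-adjoint at non-contact points in dimension $3$, and in all dimensions $n>3$, when the rank is less than the dimension. This is true, since then $Q(x)\ge n+1\ge4$.
- The second says that it is not essentially self-adjoint at a non-Riemannian point in dimension $2$. This is true when $Q(x)=3$ and false otherwise. For example, $\partial_x,\ x^2\partial_y$ has $Q=4$ at the origin.

Corollary 5 includes complete weighted Riemannian manifolds, although that case can also be reduced to the Euclidean theory in charts.

**Corollary 6.** *Let $M$ be any $\mathrm{RCD}^*(K,N)$ space with $N<\infty$. Let $\mathcal A_c(M\setminus\Sigma)$ be the set of elements of $G(L^1\cap L^\infty)$ with compact support in $M\setminus\Sigma$; this is the test space of [HMS]. For every closed $\Sigma$ and $1<p<\infty$, the operator $L|_{\mathcal A_c(M\setminus\Sigma)}$ is $L^p$-unique if and only if the equivalent conditions (a)–(d) hold with $\beta=2$.*

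Some hypothesis on the semigroup is necessary.

**Theorem 7.** *For each $1<p<\infty$ there is a strongly local regular Dirichlet form on a torus, with a carré du champ and a strong Feller semigroup, for which some point has $\operatorname{Cap}=0$ but is not removable.*

*Remark.* In [HMS] the capacity is defined by requiring $Gf\ge1$ at every point of the set. For strong Feller semigroups this gives the same condition (b). One direction holds because $Gf$ is lower semicontinuous. For the other, if $Gf\ge1$ a.e. on an open set $U\supset\Sigma$, then (S) gives $Gf(x)\ge e^{-t}P_t1_U(x)\to1$ for $x\in\Sigma$.

## 2. Truncation by an obstacle problem

For $t>0$ let
$$J_t=(1+tA)^{-1}=\int_0^\infty e^{-\sigma}e^{-t\sigma}P_{t\sigma}\,d\sigma .$$
This operator is positive, $\|J_t\|\le(1+t)^{-1}$, and $J_t1\le(1+t)^{-1}$.

By an *obstacle* we mean either $s=1$, or $s=Gf$ with $f\in L^p$ and $0\le f\le1$. Every obstacle satisfies
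$$0\le s\le1,\qquad J_ts\le s,\qquad J_t(1-s)\le1-s.\tag{1}$$
Indeed, for $s=Gf$ we have $J_ts=s-tJ_tf$, and so $J_t(1-s)\le(1+t)J_t1-s\le1-s$.

The next lemma solves an obstacle problem by the classical method of bounded penalization. Part (i) is a Lewy–Stampacchia inequality [LS].

**Lemma 8.** *For each obstacle $s$ there is a map $T_s:L^p_+\to D$ with the following properties, where $T=T_1$.*

*(i) $0\le T_sg\le s$ and $0\le AT_sg\le g$.*

*(ii) $Tg\ge J_t\min(1,\,Tg+tg)$ for every $t>0$.*

*(iii) If $g\ge\sum a_ig_i$ for a finite convex combination of functions $g_i\in L^p_+$, then $Tg\ge\sum a_iTg_i$.*

*(iv) $T_sg=s$ a.e. on $\{Tg=1\}$.*

*Proof.* The map $\Phi_t(u)=J_t\min(s,u+tg)$ is an order-preserving strict contraction of $L^p_+$. Let $v_t$ be its fixed point. Iterating $\Phi_t$ shows that
$$u\in L^p_+,\quad u\le\Phi_t(u)\quad\Longrightarrow\quad u\le v_t.\tag{2}$$
We have $v_t\in D$ and $v_t\le J_ts\le s$. The fixed point equation reads
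$$Av_t=\min\big((s-v_t)/t,\ g\big).$$
Thus $0\le Av_t\le g$ and $v_t\le Gg$. For $0<\tau<t$ the same formula gives
$$v_t+\tau Av_t\le\min(s,v_t+\tau g),\qquad v_\tau+tAv_\tau\ge\min(s,v_\tau+tg).$$
Applying $J_\tau$ and $J_t$ respectively, we get $v_t\le\Phi_\tau(v_t)$ and $v_\tau\ge\Phi_t(v_\tau)$.

By (2), $v_t\le v_\tau$. So as $t\downarrow0$ the functions $v_t$ increase to a limit in $L^p$, which we call $T_sg$. Along a sequence, $Av_t$ converges weakly to some $g'$ with $0\le g'\le g$, and then $T_sg=Gg'$. This proves (i). Letting $\tau\to0$ in $v_\tau\ge\Phi_t(v_\tau)$ proves (ii).

For (iii), take $s=1$ and let $v_t^i$ be the fixed point for $g_i$. By concavity of $\min(1,\cdot)$, the function $u=\sum a_iv_t^i$ satisfies $u\le\Phi_t(u)$. Apply (2) and let $t\to0$.

For (iv), let $w_t$ be the fixed point for the obstacle $1$, and put $u=(w_t-1+s)^+\in L^p_+$. Then
$$\min(s,u+tg)\ge\min(1,w_t+tg)-(1-s).$$
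By (1), $\Phi_t(u)\ge w_t-(1-s)$. Since also $\Phi_t(u)\ge0$, we have $\Phi_t(u)\ge u$. Applying (2) and letting $t\to0$ gives $T_sg\ge Tg-1+s$. Together with $T_sg\le s$ this proves (iv). ∎

Next we show that $Tg$ touches the obstacle when $g$ is large on a ball. This is an analogue of Caffarelli's nondegeneracy lemma [Ca]. A different construction of bump functions from heat kernel bounds is in [RST].

**Lemma 9.** *Let $O$ satisfy (S). There is $\Lambda=\Lambda(C_0,\beta)$ such that, whenever $B=B(x,r)\subset O$, $r\le r_k$ and $\mu(B)<\infty$,*
$$T(\Lambda r^{-\beta}1_B)=1\quad\text{a.e. on }B(x,r/2).$$

*Proof.* Put $C_1=C_0+1$, $\theta=2^{-\beta-1}$ and $\Lambda=2C_18^\beta\theta^{-2}$. For $i\ge0$ let
$$B_i=B\big(x,(1+2^{-i})r/2\big),\qquad\delta_i=2^{-i-3}r.$$
If $y\in B_{i+1}$, then $B(y,2\delta_i)\subset B_i$. Since $\delta_i\le1$, (S) gives $e^{-\tau}P_\tau1_{B_i}\ge1-C_1\tau\delta_i^{-\beta}$ a.e. on $B(y,\delta_i)$. Countably many such balls cover $B_{i+1}$. Integrating in $\tau$, we obtain
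$$1-J_t1_{B_i}\le C_1t\,\delta_i^{-\beta}\quad\text{a.e. on }B_{i+1}.\tag{3}$$

Let $v=T(\Lambda r^{-\beta}1_B)$. We prove by induction that $v\ge1-\theta^n$ a.e. on $B_n$. This is clear for $n=0$. Suppose it holds for $0,\dots,n$, and take $t=\theta^nr^\beta/\Lambda$. Lemma 8(ii) gives
$$v\ge J_tz,\qquad z=\min(1,v+\theta^n1_B).$$
Here $z\ge0$ on $M$, $z\ge1-\theta^i$ on $B_i$ for $i<n$, and $z=1$ on $B_n$. Hence
$$z\ge\sum_{i=0}^nc_i1_{B_i},\qquad\text{with}\quad\sum_ic_i=1,\quad0\le c_i\le\theta^{i-1}.$$
Explicitly, for $n=0$ take $c_0=1$. For $n\ge1$ take $c_0=0$, $c_i=\theta^{i-1}-\theta^i$ for $0<i<n$, and $c_n=\theta^{n-1}$.

By (3), a.e. on $B_{n+1}$,
$$1-v\le\sum_{i=0}^nc_i(1-J_t1_{B_i})\le\frac{C_18^\beta\theta^{n-1}}{\Lambda}\sum_{i\ge0}(2^\beta\theta)^i=\theta^{n+1}.$$
This completes the induction. The lemma follows because $B(x,r/2)\subset B_n$ for all $n$. ∎

By concavity of $T$, the contributions of different scales add up.

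**Lemma 10.** *Let $O$ satisfy (S), let $B(x,r_k)\subset O$, and put $\Lambda_1=\Lambda/(1-2^{-\beta})$. If $g\in L^p_+$ and $I_kg(x)>\Lambda_1$, then $Tg=1$ near $x$.*

*Proof.* Put $e_k=m_kg(x)$, and $e_j=m_jg(x)-m_{j-1}g(x)\ge0$ for $j>k$. Then $\sum_{j\ge k}e_j1_{B(x,r_j)}\le g$ a.e. In particular $\mu(B(x,r_j))<\infty$ whenever $e_j>0$. Changing the order of summation gives
$$\sum_{j\ge k}r_j^\beta e_j=(1-2^{-\beta})\,I_kg(x).\tag{4}$$
So there is $n$ with $\sigma:=\sum_{j=k}^nr_j^\beta e_j\ge\Lambda$. Put $a_j=r_j^\beta e_j/\sigma$. Then $\sum_{j=k}^na_j=1$ and
$$g\ge\sum_{j=k}^na_j\,\Lambda r_j^{-\beta}1_{B(x,r_j)}.$$
Discard the terms with $a_j=0$. Lemmas 8(iii) and 9 give $Tg=1$ a.e. on $B(x,r_{n+1})$. ∎

## 3. Proof of Theorem 2 and of the equivalence of (a), (b), (b′), (c)

Because $M$ has a countable base, every measurable $h$ satisfies, for a.e. $x$ and all $r>0$,
$$\operatorname*{ess\,inf}_{B(x,r)}h\le h(x)\le\operatorname*{ess\,sup}_{B(x,r)}h.\tag{5}$$
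For the same reason, a property that holds near each point of $E$ holds near $E$.

**Lemma 11.** *Let $O$ be $\beta$-admissible and put $O_k=\{x:B(x,r_k)\subset O\}$. For each $f\in L^p_+$ there is $g\in L^p_+$ with $\|g\|_p\le C(C_0,\kappa,k,\beta)\|f\|_p$ such that:*

*(i) $Gf\le I_kg$ a.e. on $O_k$;*

*(ii) $I_kg(x)\ge1$ at every $x\in O_k$ near which $Gf\ge1$.*

*Proof.* Put
$$\tau=t_{k-1}/2,\qquad F=\sum_{i\ge0}e^{-i\tau}P_{i\tau}f,\qquad g=\kappa1_OF^*.$$
The norm bound follows from (N). We have $Gf=\int_0^\tau e^{-t}P_tF\,dt$. So, for $n\ge k$ with $t_n\le\tau$,
$$e^{-t_n}P_{t_n}Gf=\int_{t_n}^{t_n+\tau}e^{-t}P_tF\,dt\le\sum_{j=k}^n\int_{t_j}^{t_{j-1}}P_tF\,dt .$$
Let $x\in O_k$ and $k\le j\le n$. For every $y\in B(x,r_j)$ we have $B(x,r_n)\subset B(y,2r_j)$. Hence the essential supremum of the $j$-th integral over $B(x,r_n)$ is at most $t_jF^*(y)=r_j^\beta g(y)$. As $y$ is arbitrary, it is at most $r_j^\beta m_jg(x)$. Therefore
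$$\operatorname*{ess\,sup}_{B(x,r_n)}\ e^{-t_n}P_{t_n}Gf\le I_kg(x).\tag{6}$$
Part (i) follows from (5), (6) and strong continuity.

For (ii), choose $\delta\le r_k$ with $Gf\ge1_{B(x,2\delta)}$ a.e. By (S), the left side of (6) is at least $e^{-t_n}(1-C_0t_n\delta^{-\beta})$, which tends to $1$. ∎

**Proof of Theorem 2.** Take $g$ from Lemma 11 with $O=M$, and put $v=T(2\Lambda_1g)$. By Lemma 10, $v=1$ near the set $\{I_kg\ge1\}$. This set contains almost every point of $\{Gf\ge1\}$. The other properties follow from Lemma 8(i). ∎

Since $I_0$ is monotone and superadditive, summing a series shows the following.

$(*)$ *Condition (c) holds if $\Sigma$ is a countable union of sets $E_i$, for each of which there are $g\in L^p_+$ of arbitrarily small norm with $I_0g\ge1$ on $E_i$.*

**(b) ⇒ (c).** Every point of $\Sigma$ is interior to $O_k$ for some admissible $O$ and some large $k$. Countably many such sets cover $\Sigma$. Apply Lemma 11(ii) to each of them, and use $(*)$.

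**(c) ⇒ (a) and (b′).** Let $\varepsilon>0$. We have $I_k(\varepsilon g)=\infty$ on $\Sigma$ for every $k$. So Lemma 10 gives $T(\varepsilon g)=1$ near $\Sigma$. Since $\|AT(\varepsilon g)\|_p\le\varepsilon\|g\|_p$, this proves (b′).

Now let $s=Gf$ with $f\in L^p$ and $0\le f\le1$. By Lemma 8(iv) and (i),
$$w=s-T_s(\varepsilon g)\in D_\Sigma,\qquad\|A(s-w)\|_p\le\varepsilon\|g\|_p .$$
Such functions $s$ span a dense subspace of $D$. This proves (a).

**(b′) ⇒ (b)** holds because $\operatorname{Cap}\le\operatorname{cap}$.

**(a) ⇒ (b).** Let $x\in\Sigma$. By Lemma 9 there is $u\in D$ with $u=1$ a.e. on a ball $B$ around $x$. For every $w\in D_\Sigma$ we have $G|A(u-w)|\ge u-w=1$ near $\Sigma\cap B$. So (a) gives $\operatorname{Cap}(\Sigma\cap B)=0$. A countable union of null sets of $\operatorname{Cap}$ is null, as one sees by summing test functions. ∎

## 4. The Wolff criterion and Corollary 4

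In $\mathbb R^n$, the equivalence of (b) and (d) is due to Hedberg and Wolff [HW]. We prove (c) ⇔ (d) directly.

Let $K\subset\Sigma$ be compact. Choose $k$ so large that doubling holds for centres in a compact neighbourhood of $K$ and radii up to $16r_k$. Note that $\inf_{x\in K}\mu(B(x,r_k))>0$. So, for a finite measure $\nu$ on $K$, the condition $W(\nu)<\infty$ is equivalent to
$$\sum_{j\ge k}r_j^{\beta q}\int\left(\frac{\nu(B(x,r_j))}{\mu(B(x,r_j))}\right)^{q-1}d\nu(x)<\infty.\tag{7}$$

**(c) ⇒ (d).** Let $g$ be as in (c), and suppose that $\nu\ne0$ satisfies (7). For $j>k$ put
$$e_j=m_jg-m_{j-1}g,\qquad H_j=m_{j+1}g-m_{j-2}g .$$
These functions are nonnegative. By telescoping and (5), $\sum_jH_j\le3g$ a.e. Hence $\sum_j\|H_j\|_p^p\le3^p\|g\|_p^p$.

If $d(x,y)<r_{j+1}$, then $B(y,r_{j+1})\subset B(x,r_j)$ and $B(x,r_{j-1})\subset B(y,r_{j-2})$. It follows that $e_j(x)\le H_j(y)$.

For $x\in\operatorname{supp}\nu$ put $\omega_j(x)=\mu(B(x,r_{j+1}))/\nu(B(x,r_j))$. By Fubini's theorem,
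$$\int e_j^p\,\omega_j\,d\nu\le\int H_j(y)^p\left(\int_{B(y,r_{j+1})}\frac{d\nu(x)}{\nu(B(x,r_j))}\right)d\mu(y)\le\|H_j\|_p^p .$$
The last step uses $B(y,r_{j+1})\subset B(x,r_j)$ again. Hölder's inequality, doubling and (7) now give
$$\int\sum_{j>k}r_j^\beta e_j\,d\nu\le3\|g\|_p\Big(\sum_{j>k}r_j^{\beta q}\int\omega_j^{1-q}\,d\nu\Big)^{1/q}<\infty .$$
By (4), $I_kg<\infty$ $\nu$-a.e. This contradicts (c).

**(d) ⇒ (c).** For $j\ge k$ let $Z_j$ be a maximal $r_j$-separated subset of $K$. For $z\in Z_j$ put $\mu_{j,z}=\mu(B(z,4r_j))$, and choose a continuous $\chi_{j,z}$ with $1_{B(z,2r_j)}\le\chi_{j,z}\le1_{B(z,3r_j)}$. Let $\mathcal C\subset C(K)$ be the convex set of all finite sums
$$\sum a_{j,z}\,r_j^\beta\chi_{j,z},\qquad a_{j,z}\ge0,\quad\sum a_{j,z}^p\,\mu_{j,z}\le1.$$

We claim that for each $N>0$ some element of $\mathcal C$ exceeds $N$ everywhere on $K$. If not, separate $\mathcal C$ from the open convex set $\{u\in C(K):u>N\}$. This gives a probability measure $\nu$ on $K$ with $\int u\,d\nu\le N$ for all $u\in\mathcal C$. By $\ell^p$–$\ell^q$ duality,
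$$\sum_{j,z}r_j^{\beta q}\,\nu(B(z,2r_j))^q\,\mu_{j,z}^{1-q}\le N^q.$$
The balls $B(z,r_j)$, $z\in Z_j$, cover $K$. For $x\in K\cap B(z,r_j)$ we have $\nu(B(x,r_j))\le\nu(B(z,2r_j))$ and $\mu_{j,z}\le C\mu(B(x,r_j))$. Hence (7) holds, contrary to (d). This proves the claim.

Take such an element and put $g=\max_{j,z}a_{j,z}1_{B(z,4r_j)}$. Then $\|g\|_p\le1$. If $\chi_{j,z}(x)>0$, then $m_jg(x)\ge a_{j,z}$. By doubling, for given $x\in K$ and $j$ this happens for at most $C$ points $z$. Therefore $I_kg\ge N/C$ on $K$, with $C$ independent of $N$. Since $\Sigma$ is $\sigma$-compact, $(*)$ gives (c). This completes the proof of Theorem 1. ∎

**Proof of Corollary 4.** The statement about points is (d).

Suppose $\Sigma$ is a countable union of Borel sets of finite $\mathcal H^{(\beta p)}$-measure, and some $\nu\ne0$ satisfies (7). Then, for $\nu$-a.e. $x$,
$$r_j^{\beta p}\,\nu(B(x,r_j))/\mu(B(x,r_j))\to0 .$$
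By Egorov's theorem the convergence is uniform on a set $E\subset K$ with $\nu(E)>0$ and $\mathcal H^{(\beta p)}(E)<\infty$. Let $\varepsilon>0$. By doubling, every ball $B$ that meets $E$ and has small enough radius $r$ satisfies $\nu(B)\le\varepsilon r^{-\beta p}\mu(B)$. Hence $\nu(E)\le\varepsilon\mathcal H^{(\beta p)}(E)$ for every $\varepsilon$, a contradiction. So (d) holds.

Conversely, let $g$ be as in (c) and let $\gamma<\beta p$. For $x\in\Sigma$ the sequence $r_j^\gamma(m_jg(x))^p$ is unbounded, since otherwise $I_0g(x)<\infty$. So, given $\varepsilon>0$, there are arbitrarily small $r$ with
$$r^{-\gamma}\mu(B(x,r))\le\varepsilon\int_{B(x,r)}g^p\,d\mu .$$
The $5r$-covering lemma and doubling give $\mathcal H^{(\gamma)}(K)\le C\varepsilon\|g\|_p^p$ for each compact $K\subset\Sigma$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 3

By monotone convergence it suffices to check (N) for $0\le f\in L^1\cap L^\infty$. In (ii) and (iii) we use Stein's maximal theorem [St, Ch. III]: for symmetric sub-Markovian semigroups, $\|\sup_tP_tf\|_p\le C_p\|f\|_p$.

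**(i)** Take $\kappa=k=1$. For $z\in B(x,r)$ and $t\le1$, summing over dyadic annuli gives
$$1-P_t1_{B(x,2r)}(z)\le\int_{d(z,y)\ge r}p_t(z,y)\,d\mu(y)\le Ct\sum_{i\ge0}(2^ir)^{-\beta}.$$
This is (S), which is trivial for $t>1$. If $t\le 1$ and $d(x,z)<2t^{1/\beta}$, then in the same way
$$P_tf(z)\le C\sum_{i\ge0}\frac{2^{-i\beta}}{\mu(B(z,2^it^{1/\beta}))}\int_{B(z,2^it^{1/\beta})}f\,d\mu\le C\,\mathcal Mf(x).$$
Here $\mathcal M$ is the Hardy–Littlewood maximal operator, which is bounded on $L^p$. This proves (N).

**(ii)** By Sturm's theorem [S2, Theorem 3.5], the hypotheses imply the local parabolic Harnack inequality. We use it in the following form. Every point has a neighbourhood $O$ such that, for $y\in O$, small $t$, and every nonnegative solution $u$ of the heat equation on $(0,\infty)\times M$,
$$\operatorname*{ess\,sup}_{B(y,\sqrt t/2)}u(t)\le C\operatorname*{ess\,inf}_{B(y,\sqrt t/2)}u(7t/5).\tag{8}$$
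With $\kappa=16$ and $k$ large, (8) gives $f^*\le C\sup_tP_tf$ a.e. on $O$. This proves (N).

For (S), let $x$ lie in a smaller neighbourhood and let $r$ be small. Choose $\zeta\in\mathcal F$ with $1_{B(x,3r/2)}\le\zeta\le1_{B(x,2r)}$, and put $u(t)=1-P_t\zeta$. This is a solution with $0\le u\le1$, and $u(0)=0$ on $B(x,3r/2)$. For a Lipschitz cutoff $\chi$ vanishing outside that ball,
$$\frac d{dt}\int\chi^2u^2\,d\mu=-2\int d\Gamma(u,\chi^2u)=2\int u^2\,d\Gamma(\chi)-2\int d\Gamma(\chi u)\le2\int u^2\,d\Gamma(\chi).$$
Apply this to $N$ nested radial cutoffs between $B(x,5r/4)$ and $B(x,3r/2)$, each with $d\Gamma(\chi)\le(4N/r)^2d\mu$. We get
$$\int_{B(x,5r/4)}u(t)^2\,d\mu\le C_N(t/r^2)^N\mu(B(x,2r)).$$
For $y\in B(x,r)$ and $\sqrt t\le r/2$, inequality (8) now gives
$$\operatorname*{ess\,sup}_{B(y,\sqrt t/2)}u(t)^2\le C_N'\,(t/r^2)^N\frac{\mu(B(x,2r))}{\mu(B(y,\sqrt t/2))}.$$
By doubling, the right side is at most $C(t/r^2)^2$ if $N$ is large. Since $1-P_t1_{B(x,2r)}\le u(t)$, this is (S) for $\sqrt t\le r/2$. For larger $t$, (S) is trivial once $C_0\ge4$.

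**(iii)** By density there is $c\ge1$ with $|\nabla P_tf|\le ct^{-1/2}P_{\alpha t}|f|$ for all $f\in L^2$ and $t\le1$. With the semigroup property this gives
$$\big\||\nabla P_tf|\big\|_a\le c\,\min(t,1)^{-1/2}\|f\|_a\qquad(t>0,\ 1\le a\le\infty).\tag{9}$$

*Cutoffs and (S).* Let $r\le1$, and let $\zeta\in\mathcal F\cap C_c(M)$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le1/r$. For $t\le1$,
$$|\langle LP_t\zeta,f\rangle|=|\mathcal E(\zeta,P_tf)|\le cr^{-1}t^{-1/2}\|f\|_1 .$$
Hence $\|LP_t\zeta\|_\infty\le cr^{-1}t^{-1/2}$ and $\|P_t\zeta-\zeta\|_\infty\le2c\sqrt t/r$.

Take $t=(r/8c)^2$ and put $\eta=\Theta(P_t\zeta)$. Here $\Theta:\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. By the chain rule and (9),
$$\eta=1\text{ on }\{\zeta=1\},\qquad\eta=0\text{ on }\{\zeta=0\},\qquad r|\nabla\eta|+r^2|L\eta|\le C.\tag{10}$$
For $\zeta=\min(1,(2-d(x,\cdot)/r)^+)$ we get $P_\tau1_{B(x,2r)}\ge P_\tau\eta\ge\eta-C\tau/r^2$ for all $\tau>0$. This is (S).

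*Proof of (N).* For $t\le1$ put $\psi=t^{-1}\int_0^\infty e^{-\tau/t}P_\tau f\,d\tau$ and
$$\phi_t=P_t\psi=t^{-1}\int_t^\infty e^{1-\tau/t}P_\tau f\,d\tau .$$
Then $P_{\alpha t}\psi\le e^{\alpha-1}\phi_t$, so $|\nabla\phi_t|\le Ct^{-1/2}\phi_t$. By the strong Feller property $\phi_t$ is continuous. By the definition of $d$, the function $\log(\phi_t+\varepsilon)$ is therefore $Ct^{-1/2}$-Lipschitz for every $\varepsilon>0$. So, a.e. on $B(x,2\sqrt t)$,
$$t^{-1}\int_t^{4t}P_\tau f\,d\tau\le e^3\phi_t\le C\phi_t(x).$$
With $\kappa=k=1$ this gives $f^*\le C\sup_j\phi_{t_j}\le C\sup_\tau P_\tau f$ a.e. This proves (N). ∎

## 6. Test functions: proof of Corollaries 5 and 6

**Lemma 12.** *Let $M$ be a Dirichlet space with a carré du champ. Let $\mathcal A\subset G(L^1\cap L^\infty)$ be an algebra of compactly supported functions with bounded gradients. Assume:*

1. *$\mathcal A$ is dense in $D$.*
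2. *For $K$ compact and $U\supset K$ open, some $\eta\in\mathcal A$ equals $1$ on $K$ and is supported in $U$.*
3. *For $K$ compact, $\||\nabla u|\|_{L^p(K)}\le C_K\|Au\|_p$ for all $u\in\mathcal A$.*

*Then a closed set $\Sigma$ is removable if and only if the elements of $\mathcal A$ supported in $M\setminus\Sigma$ are dense in $D$.*

*Proof.* The "if" part is clear. For $\eta,u\in\mathcal A$ we have
$$A(\eta u)=\eta Au-uL\eta-2\nabla\eta\cdot\nabla u .$$
So, by 1 and 3, multiplication by $\eta$ is a bounded operator on $D$.

Let $\Sigma$ be removable and let $u\in\mathcal A$. Choose $w_n\in D_\Sigma$ with $w_n\to u$, and $\eta\in\mathcal A$ equal to $1$ on $\operatorname{supp}u$. Then $\eta w_n\to u$ in $D$.

Fix $n$. The function $\eta w_n$ vanishes a.e. outside a compact subset of $M\setminus\Sigma$. Choose $\eta'\in\mathcal A$ equal to $1$ on that subset and supported in $M\setminus\Sigma$. Choose $u_i\in\mathcal A$ with $u_i\to\eta w_n$. Then the functions $\eta'u_i\in\mathcal A$ are supported in $M\setminus\Sigma$ and converge to $\eta w_n$. ∎

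**Proof of Corollary 5.** Consider the closure of the form $\sum_i\int|X_iu|^2d\mu$ on $C_c^\infty(M)$. Its intrinsic metric is the Carnot–Carathéodory metric [JS]. Doubling [NSW] and the Poincaré inequality [Je] hold locally. So Theorems 3(ii) and 1 apply.

We check Lemma 12 for $\mathcal A=C_c^\infty(M)$. Condition 2 is clear. Condition 3 is the interior $L^p$ estimate of Rothschild and Stein [RS].

For condition 1, let $h\in L^q$ annihilate $A(C_c^\infty(M))$. By Hörmander's theorem $h$ is smooth, and $\Delta h=h$. Hence $|h|$ is subharmonic. On a complete irreducible Dirichlet space, nonnegative subharmonic functions in $L^q$ are constant [S1, Theorem 1]. So $h$ is constant, and $h=\Delta h=0$.

Finally, for fixed $x$ the volume formula of [NSW] gives $\mu(B(x,r))\asymp r^{Q(x)}$ as $r\to0$. The integral in Corollary 4 therefore diverges exactly when $Q(x)\ge2p$. ∎

**Proof of Corollary 6.** An $\mathrm{RCD}^*(K,N)$ space is a Dirichlet space with a carré du champ and a strong Feller semigroup [AGS]. It is locally doubling and its closed balls are compact. The heat kernel bounds of [JLZ] give (LG) for $t\le1$; see [HMS, Corollary 6 and the remark after it]. So Theorems 3(iii) and 1 apply.

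Let $\mathcal A$ consist of the compactly supported elements of $G(L^1\cap L^\infty)$. Integrating (9) gives $\||\nabla Gf|\|_a\le C\|f\|_a$ for $1\le a\le\infty$. The case $a=\infty$ and the product rule show that $\mathcal A$ is an algebra of functions with bounded gradients. The case $a=p$ gives condition 3 of Lemma 12. Condition 2 follows from (10).

For condition 1, fix $x_0\in M$. By (10) with $r=1$ there are $\eta_n\in\mathcal A$, equal to $1$ on $B(x_0,n)$, with $\eta_n$, $|\nabla\eta_n|$ and $L\eta_n$ uniformly bounded. Let $u\in G(L^1\cap L^\infty)$. Then $\eta_nu\in\mathcal A$, and $\eta_nu\to u$ in $D$ by dominated convergence. Such $u$ are dense in $D$. ∎

## 7. Proof of Theorem 7

We concentrate the measure near the nodal plane of a dipole, so that the dipole lies in $L^q$ while the fundamental solution does not.

Choose $n\ge3$ so large that $b:=q(n-2)-n-2>0$, and let $M=\mathbb R^n/(4\mathbb Z)^n$. Fix a smooth $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-2,2]}$. Let $\rho$ be continuous on $M$, smooth and positive on $M\setminus\{0\}$, and such that
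$$\rho(x)=|x|^{nq}+|x|^b\,\phi(x_1/|x|^3)\qquad(0<|x|\le1).$$
Put $d\mu=\rho\,dx$ and $\mathcal E(u)=\int|\nabla u|^2dx$ on $W^{1,2}(M)$, with the Euclidean gradient.

By the Poincaré inequality, $\mathcal E(u)+\|u\|^2_{L^2(\mu)}$ is comparable to $\|u\|^2_{W^{1,2}}$. So $\mathcal E$ is a strongly local regular Dirichlet form on $L^2(\mu)$ with a carré du champ, and $L=\rho^{-1}\Delta$.

Since $\rho$ is bounded, the Sobolev inequality holds for $\mu$, and so $P_t$ maps $L^2(\mu)$ to $L^\infty$. For $f\in L^2(\mu)$ the function $\Delta P_tf=\rho\,P_{t/2}LP_{t/2}f$ is then bounded, so $P_tf$ is continuous. Thus the semigroup is strong Feller.

Let $E(x)=c_n|x|^{2-n}$, with $-\Delta E=\delta_0$. Fix $\chi\in C_c^\infty(\{|x|<1\})$ equal to $1$ on $\{|x|\le\frac12\}$, and put $h=\chi\,\partial_1E$. For $c=1,2$ and small $r$, the set $\{r<|x|<2r,\ |x_1|\le c|x|^3\}$ has volume comparable to $r^{n+2}$. Since $|h|\le C|x_1||x|^{-n}$, we obtain
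$$\int_{|x|<1/4}E^q\,d\mu\gtrsim\sum_{j\ge3}r_j^{\,n+2+b-(n-2)q}=\infty,$$
$$\int|h|^q\,d\mu\lesssim1+\sum_{j\ge0}r_j^{\,n+2+b-(n-3)q}=1+\sum_{j\ge0}r_j^q<\infty .$$

*The origin has capacity zero.* Let $f\in C_c^\infty(\{0<|x|<\frac14\})$ and put $u=\chi\cdot(E*(\rho f))$. This function is smooth, and harmonic near $0$, so $u\in D$. The function $Lu+f$ is supported in $\{\frac12\le|x|\le1\}$ and bounded by $C\|f\|_{L^1(\mu)}$. Young's inequality and the boundedness of $\rho$ give $\|u\|_p\le C\|f\|_p$. Hence $\|Au\|_p\le C\|f\|_p$.

On the other hand, $u(0)=\int Ef\,d\mu$ is unbounded over such $f$ with $\|f\|_p\le1$, because $E\notin L^q(\mu)$ near $0$. Since $u$ is continuous and $u\le G|Au|$, it follows that $\operatorname{Cap}(\{0\})=0$.

*The origin is not removable.* As distributions, $\Delta h=-\partial_1\delta_0+\psi$ with $\psi\in C_c^\infty(M\setminus\{0\})$. Since $h\in L^q(\mu)$, the functional
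$$\ell(u)=\int h\,Lu\,d\mu-\int\psi u\,dx$$
is continuous on $D$. Every $u\in D$ satisfies $\Delta u=\rho Lu$ in the sense of distributions on $M\setminus\{0\}$, where $h$ is smooth. Hence $\ell$ vanishes on $D_{\{0\}}$. But $u=\chi x_1$ lies in $D$, and $\ell(u)=\partial_1u(0)=1$. So $D_{\{0\}}$ is not dense in $D$. ∎
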